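\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\RSpec}{\mathbb{R}\!\op{Spec}}
\newcommand{\Map}{\op{Map}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\GSt}{\mathsf{GSt}}
\newcommand{\sG}{\mathsf{sGAff}}
\newcommand{\fl}{\mathrm{fl}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Cosimplicial Hopf algebras and affine $\infty$-gerbes\\ over a noetherian base}
\author{Claude}
\date{Autonomous unpublished manuscript}
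\maketitle

\begin{abstract}
Katzarkov, Pantev and To\"en proved that cosimplicial Hopf algebras over a field model
pointed schematic homotopy types. We extend their theorem to every noetherian ring: flat
cosimplicial Hopf algebras, up to quasi-isomorphism, give the whole $\infty$-category of
flat pointed affine $\infty$-gerbes. We show that this fails over a coherent factorial
local ring of dimension two. We also construct the schematization of a space over any
regular ring, and the $P$-local model structure expected by these authors over any field.
\end{abstract}

\tableofcontents

\section{Introduction}

A pointed affine $\infty$-gerbe over a ring $k$ is a pointed connected stack whose loop
stack $G$ is affine in the sense of To\"en \cite{t1}. It is the same thing as the group
object $G$ in affine stacks, which we call an \emph{affine group stack}. The functions on
$G$ form a cosimplicial commutative algebra with a comultiplication that is coassociative
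only up to coherent homotopy. One would like to replace it by a true Hopf algebra, and so
to replace $G$ by a simplicial affine group scheme.

When $k$ is a field this is the main theorem of Katzarkov, Pantev and To\"en
\cite[Theorem 3.14, Corollary 3.18]{kpt}. They identify the homotopy category of
cosimplicial Hopf algebras with the opposite of that of pointed schematic homotopy types,
which are the pointed affine $\infty$-gerbes satisfying a certain locality condition. In
characteristic zero Pridham \cite{pr} gave another model, built on Levi decompositions.
Both arguments assemble an object from an affine group scheme and Eilenberg--MacLane
objects on its linear representations. Over $\mathbb{Z}$, where the simply connected theory
is developed in \cite{t2}, homotopy sheaves no longer provide such pieces. For instance the
group stack $R\mapsto (R\Lo\mathbb{F}_{p})^{\times}$ has trivial generic fiber, while
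$\pi_{0}$ of its fiber at $p$ is $\mathbb{G}_{m}$.

Our main result, Theorem~\ref{main}, is that for \emph{every noetherian ring} $k$ there is
an equivalence of $\infty$-categories
\[
\{\text{flat cosimplicial Hopf $k$-algebras}\}[\text{quasi-isomorphisms}^{-1}]^{\op{op}}
\;\simeq\;\{\text{flat affine group stacks}\}.
\]
Flatness on the right is a condition on Tor-amplitude. It allows torsion in cohomology, it
holds in the example above, and it is empty over a field. It is natural to hope for the
same statement over all rings, but this is false. Theorem~\ref{counter} gives a flat affine
group stack, over a two-dimensional coherent factorial local ring, that admits no
presentation by a simplicial affine group scheme, flat or not.

The paper has three parts. Section~\ref{sec:review} recalls what we need about affine
stacks. Section~\ref{sec:models} proves the main theorem. Its central step,
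Theorem~\ref{key}, says that the free affine group scheme on a flat affine scheme remains
free among all affine group stacks. This lets us use free resolutions in the manner of Kan
and Quillen \cite[II.4]{qu} in place of Postnikov towers. (For the related rectification
problem for coalgebras over a cofibrant dg operad over a field, see \cite{pry}.)

Section~\ref{sec:appl} contains applications and the counterexample. We extend the formula
of \cite[Corollary 3.19]{kpt} for the schematization of a space to all regular rings. Over
a field we prove that the model structure of \cite{kpt} on simplicial affine group schemes
has a left Bousfield localization at the $P$-equivalences, as was expected in
\cite[\S 3.2]{kpt}. In characteristic zero a model structure with the same homotopy
category was sketched by Pridham \cite[\S 1.3]{pr}, using relative unipotent completion. We
also deduce To\"en's conjecture \cite[\S 3.2]{t1} that the locality condition mentioned
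above always holds; for the commutative case compare \cite{t3}.

\bigskip
\noindent\textit{Conventions:} Rings, algebras and Hopf algebras are commutative, and
tensor products are over $k$ unless indicated. As in \cite{t1}, algebras belong to a
universe $\mathbb{U}$, and presheaves take values in spaces of a larger universe. A
\emph{presheaf} is a presheaf of spaces on affine $k$-schemes. Limits, colimits, quotients
and classifying spaces are taken in the $\infty$-category of presheaves, \emph{without
sheafification} unless we say otherwise. In particular an \emph{epimorphism} is surjective
on $\pi_{0}$ of $R$-points for every $R$. The colimit of a simplicial presheaf $X_{*}$ is
written $|X_{*}|$. A cosimplicial module and its cochain complex are denoted by the same
letter.

\section{Review of affine stacks}\label{sec:review}

Let $k$ be any ring. For a presheaf $Z$ and a $k$-module $N$ put
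\[
C^{*}(Z,N):=\op{holim}_{\Spec R\to Z}R\otimes N,\qquad C^{*}(Z):=C^{*}(Z,k),
\]
with cohomology $H^{*}(Z,N)$ and $H^{*}(Z)$. This construction takes colimits in $Z$ to
limits. So $C^{*}(|\Spec A|,N)\simeq A\otimes N$ for every cosimplicial algebra $A$. A
morphism is an \emph{$\cO$-equivalence} if it is bijective on $H^{*}(-)$, and a
\emph{universal $\cO$-equivalence} if it is bijective on $H^{*}(-,N)$ for all $N$.
Universal $\cO$-equivalences are stable under finite products, because
$C^{*}(Z\times Z',N)\simeq\op{holim}_{\Spec R\to Z'}C^{*}(Z,R\otimes N)$.

Cosimplicial $k$-algebras form a simplicial model category whose equivalences are the
quasi-isomorphisms and whose fibrations are the surjections. An \emph{affine stack} is a
presheaf of the form $\RSpec A:R\mapsto\Map(A,R)$. We use the following facts from
\cite[\S 2.1, \S 2.2]{t1}.

\begin{enumerate}
\item[(A1)] The functor $\RSpec$ is fully faithful and takes homotopy colimits to limits.
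The morphism $|\Spec A|\to\RSpec A$ is an $\cO$-equivalence, and it is an equivalence when
$A$ is cofibrant. Affine schemes and the $K(\Ga,n)$ are affine stacks. Affine stacks are
fpqc stacks.
\item[(A2)] If $Y$ is an affine stack, then $\Map(-,Y)$ takes $\cO$-equivalences to
equivalences. In particular an $\cO$-equivalence between affine stacks is an equivalence.
\end{enumerate}

By definition an affine stack $Z$ satisfies $Z(\prod R_{i})\simeq\prod Z(R_{i})$.

Let $\GSt$ be the $\infty$-category of group objects in affine stacks. It has limits and
contains affine group schemes as a full subcategory. The fpqc classifying stack identifies
$\GSt$ with the pointed affine $\infty$-gerbes \cite[Theorem 1.4.3]{t1}. For groups,
$\Map_{\op{gp}}$ denotes the space of homomorphisms.

\section{Algebraic models}\label{sec:models}

\subsection{Flat affine stacks}\label{sec:flat}

In this subsection $k$ is still arbitrary.

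\begin{df}
An affine stack $Z$ is \emph{flat} if, for every $k$-module $N$, the complex
$C^{*}(Z)\Lo N$ has no cohomology in negative degrees. A cosimplicial algebra $A$ is
\emph{flat} if each $A^{n}$ is $k$-flat and $A\Lo N\to A\otimes N$ is a quasi-isomorphism
for every $N$.
\end{df}

The last condition on $A$ follows from the first if $k$ has finite weak global dimension.
By localization it also does so if $k$ is a regular noetherian ring.

A \emph{cover} of an affine stack $Z$ is the morphism $\lim Z_{i}\to Z$ defined by a tower
$\cdots\to Z_{1}\to Z_{0}=Z$ in which $Z_{i+1}$ is the fiber of a morphism
$Z_{i}\to\prod_{\alpha}K(\Ga,n_{\alpha})$, with all $n_{\alpha}\geq1$. Covers are stable
under base change. They are epimorphisms, since $\prod_{\alpha}K(R,n_{\alpha})$ is
connected. The idea of producing an atlas by killing cohomology is well known, see
\cite[\S 4]{lu} and \cite{mm}. We need to keep track of flatness over $k$.

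\begin{lem}\label{flat}
Let $Z$ be a flat affine stack.
\begin{enumerate}
\item The source of every cover of $Z$ is flat.
\item There is a cover of $Z$ by a flat affine scheme.
\item The map $C^{*}(Z)\Lo N\to C^{*}(Z,N)$ is a quasi-isomorphism for every $N$.
\item Retracts of $Z$, and products of $Z$ with a flat affine stack, are flat.
\end{enumerate}
\end{lem}

\begin{pf}
Let $A$ be a cofibrant model of $Z$, and let $K_{n}$ be the cosimplicial module with
normalization $k[-n]$. A cofibrant model $A'$ of the fiber of
$Z\to\prod K(\Ga,n_{\alpha})$ is obtained from $A$ by freely adjoining cochains of degrees
$n_{\alpha}-1$ that bound the given cocycles. Levelwise $A'$ is a polynomial algebra over
$A$. Its filtration by degree is levelwise split and has graded pieces
$A\otimes\op{Sym}^{j}(\bigoplus K_{n_{\alpha}-1})$.

Now $\op{Sym}^{j}K_{n}$ is levelwise finite free. It is a quotient of $K_{n}^{\otimes j}$,
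so its normalization vanishes above degree $jn$. By the Eilenberg--Zilber theorem, each
graded piece of $A'/A$ is therefore homotopy equivalent to a direct sum of complexes
$A\otimes S$, where $S$ is a bounded complex of finite projective modules in degrees
$\geq0$.

Fix $N$, and let $T$ be one of the two functors on complexes
\[
T_{1}(M)=M\Lo N,\qquad T_{2}(M)=\op{cone}(M\Lo N\to M\otimes N).
\]
Both respect homotopy equivalences, levelwise split exact sequences and filtered colimits,
and $T(A\otimes S)\simeq T(A)\otimes S$. If $T(A)$ has cohomology only in degrees $\geq d$,
the same is thus true of $T(A'/A)$. We conclude:
\begin{itemize}
\item[$(*)$] If $T(A)$ has cohomology only in degrees $\geq d$, then so does $T(A')$, and
$H^{d}T(A)\to H^{d}T(A')$ is injective.
\end{itemize}
Passing to the colimit, $(*)$ also holds for the cofibrant model $A_{\infty}$ of the source
of a cover. Taking $T=T_{1}$ and $d=0$ gives (1).

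For (2), use at each stage all classes of positive degree in $H^{*}(Z_{i})$. Then
$A_{\infty}$ has cohomology only in degree $0$, so $Y=\lim Z_{i}$ is an affine scheme. It
is flat by (1).

For this cover $|\Spec A_{\infty}|\simeq Y$, and so $T_{2}(A_{\infty})$ is acyclic. Since
$Z$ is flat, $T_{2}(A)$ has cohomology only in degrees $\geq-1$. By $(*)$ and induction on
$d$ it is acyclic. This is (3).

The assertion on retracts is clear. By d\'evissage and filtered colimits, (3) implies
$A\Lo M\simeq A\otimes M$ for every complex $M$ in degrees $\geq0$. If $B$ is a cofibrant
model of a second flat affine stack, then $A\otimes B$ is a model of the product, and
$(A\otimes B)\Lo N\simeq A\Lo(B\Lo N)\simeq A\otimes B\otimes N$. This proves (4).
\end{pf}

Call a morphism $Z'\to Z$ of affine stacks \emph{admissible} if $Z'\times_{Z}U$ is flat for
every morphism $U\to Z$ from a flat affine stack. Admissible morphisms are stable under
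composition and base change, and covers are admissible.

\begin{lem}\label{adm}
An epimorphism of groups $W\to M$ from a flat affine group scheme to a flat affine group
stack is admissible.
\end{lem}

\begin{pf}
Let $K$ be its fiber, and let $Y\to M$ be a cover by a flat affine scheme. It lifts to $W$,
so $W\times_{M}Y\simeq Y\times K$ over $Y$. This stack is a cover of $W$, hence flat. The
unit of $M$ lifts to a $k$-point of $Y$, so $K$ is a retract of $Y\times K$ and is flat.
As $W$ is an affine scheme, the cover $W\times_{M}Y\to W$ has a section. Thus for any flat
$U\to M$ the stack $W\times_{M}U$ is a retract of $(Y\times_{M}U)\times K$, which is flat
by Lemma~\ref{flat}.
\end{pf}

Let $\GSt^{\fl}\subset\GSt$ be the full subcategory of flat objects. Let $\sG^{\fl}$ be the
category of simplicial affine group schemes $G_{*}$ for which the cosimplicial algebra
$\cO(G_{*})$ is flat. A morphism of simplicial affine group schemes is called a
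quasi-isomorphism if it induces one on $\cO(-)$.

For $G_{*}\in\sG^{\fl}$ put $\Phi(G_{*}):=\RSpec\cO(G_{*})$. This affine stack is flat, and
$|G_{*}|\to\Phi(G_{*})$ is a universal $\cO$-equivalence by Lemma~\ref{flat}(3). So are its
finite powers. By (A2), $\Phi(G_{*})$ is a group, and $|G_{*}|\to\Phi(G_{*})$ is initial
among homomorphisms to affine group stacks. In other words $\Phi(G_{*})$ is the colimit of
$G_{*}$ in $\GSt$. We obtain a functor
\[
\Phi:\sG^{\fl}\longrightarrow\GSt^{\fl}
\]
which inverts exactly the quasi-isomorphisms. Lemma~\ref{flat}(3) also gives a converse:
\begin{itemize}
\item[$(**)$] If each $G_{n}$ is flat and a homomorphism $|G_{*}|\to G$ with
$G\in\GSt^{\fl}$ is a universal $\cO$-equivalence, then $G_{*}\in\sG^{\fl}$ and
$\Phi(G_{*})\simeq G$.
\end{itemize}

\subsection{Free affine group schemes}

For the rest of Section~\ref{sec:models} the ring $k$ is noetherian. Fix a flat affine
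scheme $X$ and an affine group scheme $E$. \emph{Unless $k$ is a field we assume that $E$
is trivial.} Nontrivial $E$ are needed only in \S\ref{sec:model}.

Let $\Gamma$ be the presheaf of groups whose value at $R$ is the free product of $E(R)$ and
the free group on the set $X(R)$. Its classifying space is obtained from $BE$ by attaching
a circle for each point of $X$. Thus $B\Gamma\simeq|T_{*}|$, where $T_{n}$ is the coproduct
of presheaves of $E^{n}$ and $n$ copies of $X$. For every group object $G$ in presheaves,
\[
\Map_{\op{gp}}(\Gamma,G)\simeq\Map_{\op{gp}}(E,G)\times G(X).
\]

A \emph{$\Gamma$-module} is a representation $M$ of $E$ together with an $\cO(X)$-linear
automorphism $a$ of $M\otimes\cO(X)$. By flatness these form an abelian category, with
kernels and cokernels computed in $k$-modules. We call $M$ \emph{finite} if it is finitely
generated over $k$, and \emph{locally finite} if it is a union of finite submodules. The
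cochain complex of $T_{*}$ with coefficients in $M$ is
\[
C^{*}(\Gamma,M)\simeq\op{fib}\big(C^{*}(E,M)\to M\xrightarrow{\,a-1\,}M\otimes\cO(X)\big),
\]
where $C^{*}(E,M)$ is the Hochschild complex. It commutes with filtered colimits.

Let $\mathcal{R}$ be the rigid tensor category of $\Gamma$-modules that are finite
projective over $k$, and let $\omega$ be its forgetful functor. Put
$F:=\underline{\op{Aut}}^{\otimes}(\omega)$. There is an evident homomorphism
$\Gamma\to F$, and we let $\Gamma$ act on $F$ by right translation. The flatness criterion
used below is the one in \cite{sc}. For abstract free groups over a discrete valuation
ring, compare \cite[Corollary 4.5]{hs}.

\begin{prop}\label{free}
The group $F$ is a flat affine group scheme. For every locally finite $\Gamma$-module $M$
one has $H^{i}(\Gamma,\cO(F)\otimes M)=0$ for $i>0$, and the maps
\[
(\cO(F)\otimes M)^{\Gamma}\longrightarrow M,\qquad
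\cO(F)\otimes(\cO(F)\otimes M)^{\Gamma}\longrightarrow\cO(F)\otimes M
\]
given by evaluation at $1$ and by multiplication are bijective.
\end{prop}

\begin{pf}
{\bf Step 1.} \emph{Every finite $\Gamma$-module $M$ is a quotient of an object of
$\mathcal{R}$.} There is nothing to prove over a field, so let $E$ be trivial. Choose a
surjection $P\to M$ with $P$ finite free. Lift $a$ and $a^{-1}$ to endomorphisms $\alpha$
and $\beta$ of $P\otimes\cO(X)$. As in Whitehead's lemma, the automorphism
\[
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
lifts $a\oplus a^{-1}$. It makes $P\oplus P$ a $\Gamma$-module mapping onto $M$.

{\bf Step 2.} \emph{Flatness.} Consider the category of pairs $(P,\lambda)$ with
$P\in\mathcal{R}$ and $\lambda\in P^{\vee}$. A morphism $(P,\lambda)\to(P',\lambda')$ is a
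$\Gamma$-map $u$ with $\lambda'u=\lambda$. Put $O:=\op{colim}_{(P,\lambda)}P$. This is the
usual Tannakian coend. Linear maps $O\to R$ are the natural endomorphisms of
$\omega\otimes R$. The tensor product of $\mathcal{R}$ makes $O$ an algebra, and algebra
maps are the tensor endomorphisms, which are invertible by rigidity. So $F=\Spec O$. The
image of $v\in P$ is the function $g\mapsto\lambda(gv)$, and hence
$\cO(F)=\op{colim}P$ as a $\Gamma$-module.

We claim that the index category is filtered. It has finite direct sums. Given
$u,v:(P,\lambda)\rightrightarrows(P',\lambda')$, the form $\lambda'$ lies in the kernel of
$(u-v)^{\vee}$. This kernel is a finite $\Gamma$-module because $k$ is noetherian. By Step
1 it is a quotient of some $P''\in\mathcal{R}$, and we lift $\lambda'$ to
$\lambda''\in P''$. The dual map $(P',\lambda')\to(P''^{\vee},\lambda'')$ coequalizes $u$
and $v$. The claim follows, and $\cO(F)$ is flat.

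{\bf Step 3.} \emph{Trivial coefficients.} An invariant vector $v\in P$ gives a morphism
$(k,\lambda(v))\to(P,\lambda)$, so its image in $\cO(F)$ is the constant $\lambda(v)$.
Hence $H^{0}(\Gamma,\cO(F))=k$. A class in $H^{1}(\Gamma,P)$ defines an extension
$0\to P\to P'\to k\to0$ in $\mathcal{R}$, and it vanishes in $H^{1}(\Gamma,P')$. Every
$\lambda$ extends to $P'$, so $H^{1}(\Gamma,\cO(F))=0$.

The homomorphism $E\to F$ has a retraction. Over a field it is Tannaka dual to the functor
that equips a representation of $E$ with $a=1$. So $F\simeq F'\times E$ as a scheme with
$E$-action, where $F'$ is the kernel of the retraction. For a trivial $\Gamma$-module $N$
we get
\[
C^{*}(\Gamma,\cO(F)\otimes N)\simeq\big[\cO(F')\to\cO(F)\otimes\cO(X)\big]\otimes N .
\]
We have just seen that the map in brackets is surjective with kernel $k$. Its target is
flat, so the right side is quasi-isomorphic to $N$. This proves the proposition for $M=N$.

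{\bf Step 4.} \emph{General coefficients.} By passing to filtered colimits we may assume
that $M$ is finite. By Step 1 it is the cokernel of a morphism of $\mathcal{R}$, so it is a
representation of $F$. View $\cO(F)\otimes M$ as the $M$-valued functions on $F$. The map
$f\mapsto(g\mapsto g\cdot f(g))$ is a $\Gamma$-isomorphism onto
$\cO(F)\otimes M_{\op{triv}}$. It is $\cO(F)$-linear and commutes with evaluation at $1$.
So Step 3 applies.
\end{pf}

Let $G$ be an affine group stack and $M=H^{q}(G)$. For a flat algebra $R$ we have
$H^{q}(G\times\Spec R)=M\otimes R$, and $G(R)$ acts on this module by right translation.
The next lemma adapts Serre's proof of the local finiteness of comodules \cite[\S 1]{se}.
It does not require $G$ to be flat.

\begin{lem}\label{locfin}
Every $x\in M$ lies in a finitely generated submodule $M_{1}$ such that $M_{1}\otimes R$ is
stable under $G(R)$ for all flat $R$.
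\end{lem}

\begin{pf}
Let $A$ be a cofibrant model of $G$. The pullback of $x$ under multiplication lies in
$H^{q}(A\otimes A)$. It comes from $H^{q}(D\otimes A)$ for some bounded subcomplex
$D\subset A$ of finitely generated modules. Let $M_{0}\subset M$ be the image of
$H^{q}(D)$, which is finitely generated. A point $g\in G(R)$ is represented by a map
$A\to R$. So for flat $R$ the translate $gx$ comes from
$H^{q}(D\otimes R)=H^{q}(D)\otimes R$, and it lies in $M_{0}\otimes R$.

For flat $R$ and $g\in G(R)$, let $M(R,g)$ be the kernel of the map
$M\to(M/M_{0})\otimes R$ sending $y$ to $gy$. Let $M_{1}$ be the intersection of all the
$M(R,g)$. Then $x\in M_{1}\subset M(k,1)=M_{0}$, so $M_{1}$ is finitely generated.

The intersection is attained on a $\mathbb{U}$-small family $(R_{i},g_{i})$. The algebra
$R'=\prod R_{i}$ is flat, since products of flat modules over a coherent ring are flat
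\cite{ch}. The $g_{i}$ define a point $g'\in G(R')$, and $M_{1}=M(R',g')$. For flat $R$ it
follows that
\[
M_{1}\otimes R=\ker\big(M\otimes R\xrightarrow{\ g'\ }(M/M_{0})\otimes R'\otimes R\big).
\]
If $y\in M_{1}$ and $g\in G(R)$, then $g'(gy)=(g'g)y$, where $g'g$ is a point over the flat
algebra $R'\otimes R$. So $gy$ lies in this kernel.
\end{pf}

\begin{thm}\label{key}
For every affine group stack $G$, restriction to $\Gamma$ is an equivalence
\[
\Map_{\op{gp}}(F,G)\longrightarrow\Map_{\op{gp}}(E,G)\times G(X).
\]
\end{thm}

\begin{pf}
It suffices to show that $\rho:\Map(BF,BG)\to\Map(B\Gamma,BG)$ is an equivalence. The
theorem then follows by taking fibers of evaluation at the base point.

Let $Q=F/\Gamma$ be the fiber of $B\Gamma\to BF$. Proposition~\ref{free} gives
$C^{*}(Q,N)\simeq C^{*}(\Gamma,\cO(F)\otimes N)\simeq N$. So $Q\times S\to S$ is an
$\cO$-equivalence for every affine scheme $S$. By (A2) the map
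\begin{equation}\label{eq:comp}
\Map(S,BG)\longrightarrow\Map(Q\times S,BG)
\end{equation}
is an equivalence on loop spaces. Its source is connected, so it is the inclusion of the
component of the constant map.

Write $BF$ as the colimit of the affine schemes $S$ mapping to it. Then $B\Gamma$ is the
colimit of the $B\Gamma\times_{BF}S$, and each of these is equivalent to $Q\times S$ since
$BF(S)$ is connected. Thus $\rho$ is a limit of maps of the form \eqref{eq:comp}. It is
therefore an inclusion of components, and its image consists of the maps $B\Gamma\to BG$
whose restriction to $Q$ is null-homotopic.

Every map $B\Gamma\to BG$ is homotopic to one induced by a homomorphism $\Gamma\to G$. Fix
such a homomorphism. It remains to prove that the $G$-torsor
\[
\pi:Z:=(F\times G)/\Gamma\longrightarrow Q
\]
has a section. We have $Z\simeq|T_{*}\times F\times G|$, and each $T_{n}$ is a finite
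coproduct of flat affine schemes. This gives a first quadrant spectral sequence
\[
E_{2}^{i,q}=H^{i}(\Gamma,\cO(F)\otimes H^{q}(G))\Longrightarrow H^{i+q}(Z).
\]
The $\Gamma$-module $H^{q}(G)$ is locally finite by Lemma~\ref{locfin}, applied to
$R=\cO(E)$ and $R=\cO(X)$. By Proposition~\ref{free}, pullback to $F\times G$ identifies
$H^{q}(Z)$ with $(\cO(F)\otimes H^{q}(G))^{\Gamma}$, and $\iota:\{1\}\times G\to Z$ is an
$\cO$-equivalence. By (A2) there is a map $r:Z\to G$ with $r\iota\simeq\op{id}$, and $r$ is
an $\cO$-equivalence as well.

Consider $(\pi,r):Z\to Q\times G$. Its base change along the epimorphism $F\to Q$ is an
endomorphism of $F\times G$ over $F$. On $H^{q}$ this endomorphism induces
\[
\cO(F)\otimes H^{q}(G)\xrightarrow{\,1\otimes r^{*}\,}
\cO(F)\otimes(\cO(F)\otimes H^{q}(G))^{\Gamma}\longrightarrow\cO(F)\otimes H^{q}(G),
\]
which is bijective by Proposition~\ref{free}. As $F\times G$ is affine, the endomorphism is
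an equivalence. Hence $(\pi,r)$ is an equivalence, and $\pi$ has a section.
\end{pf}

From now on we write $E*F(X)$ for $F$, and $F(X)$ when $E$ is trivial. By the theorem, the
coproduct of $E*F(X)$ and $F(Y)$ in $\GSt$ exists, and it is the flat affine group scheme
$E*F(X\sqcup Y)$.

\subsection{Cosimplicial Hopf algebras and affine group stacks}

We first resolve finite diagrams of simplicial objects.

\begin{prop}\label{res}
Let $J$ be a finite poset, and let $(j,n)\mapsto H^{j}_{n}$ be a functor
$J\times\Delta^{\op{op}}\to\GSt^{\fl}$. There are a diagram $W$ of flat affine group
schemes of the same shape and a morphism $W\to H$ such that $|W^{j}_{*}|\to|H^{j}_{*}|$ is
an equivalence of presheaves for every $j$.

If $k$ is a field and $A\to H$ is a morphism from a diagram of affine group schemes, one
can arrange that it factors as $A\to W\to H$.
\end{prop}

\begin{pf}
For a simplicial object $U$ and a finite simplicial set $K$, let $U(K)$ be the limit of $U$
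over the simplices of $K$. A morphism $W\to H$ has relative matching objects
\[
M^{j}_{n}:=W^{j}(\partial\Delta^{n})\times_{H^{j}(\partial\Delta^{n})}H^{j}_{n}\in\GSt,
\]
which depend only on the $W^{j}_{m}$ with $m<n$. We construct diagrams
$W^{(-1)}\to W^{(0)}\to\cdots$ over $H$, starting with $A$ or with the trivial group. They
will have three properties:
\begin{itemize}
\item all their values are of the form $E*F(X)$;
\item $W^{(n-1)}\to W^{(n)}$ is an isomorphism in degrees $<n$;
\item for $W^{(n)}$, the maps $W^{j}_{m}\to M^{j}_{m}$ with $m\leq n$ are admissible
epimorphisms.
\end{itemize}

Suppose $W^{(n-1)}$ is constructed. Adding the simplices of $\partial\Delta^{n}$ one at a
time writes $M^{j}_{n}\to H^{j}_{n}$ as a composite of base changes of the maps
$W^{j}_{m}\to M^{j}_{m}$ with $m<n$. So $M^{j}_{n}$ is flat. Choose covers
$Y^{j}\to M^{j}_{n}$ by flat affine schemes, and extend them to homomorphisms
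$F(Y^{j})\to M^{j}_{n}$ by Theorem~\ref{key}. By adjunction these give a commutative square
of diagrams in $\GSt$
\[
\xymatrix{
\coprod_{j}\big(J(j,-)\times\partial\Delta^{n}\big)\cdot F(Y^{j})\ar[r]\ar[d]&W^{(n-1)}\ar[d]\\
\coprod_{j}\big(J(j,-)\times\Delta^{n}\big)\cdot F(Y^{j})\ar[r]&H,}
\]
where the dot denotes a coproduct of copies. Let $W^{(n)}$ be the pushout. At each index it
is the coproduct of the value of $W^{(n-1)}$ with finitely many of the $F(Y^{j})$, and none
of these occur in degrees $<n$. So the pushout exists and has the first two properties. The
new map $W^{j}_{n}\to M^{j}_{n}$ is an epimorphism, since the cover $Y^{j}\to M^{j}_{n}$
factors through it. It is admissible by Lemma~\ref{adm}.

The sequence is eventually constant in each degree. Let $W$ be its colimit. It is an
ordinary diagram, since affine group schemes form a full subcategory of $\GSt$.

Fix $j$ and $R$. Represent $W^{j}_{*}(R)\to H^{j}_{*}(R)$ by a Reedy fibration between
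Reedy fibrant bisimplicial sets. Its relative matching maps are Kan fibrations that are
surjective on $\pi_{0}$, so they are surjective. Thus it is a trivial Kan fibration in each
fixed degree of the second simplicial variable. It follows that it induces a weak
equivalence on diagonals.
\end{pf}

\begin{thm}\label{main}
Let $k$ be a noetherian ring. The functor $\Phi$ induces an equivalence of
$\infty$-categories
\[
\sG^{\fl}[\text{\rm quasi-isomorphisms}^{-1}]\;\xrightarrow{\ \sim\ }\;\GSt^{\fl}.
\]
Moreover, every $G\in\GSt^{\fl}$ is equivalent as a group object in presheaves to $|G_{*}|$
for some $G_{*}\in\sG^{\fl}$.
\end{thm}

\begin{pf}
The last assertion follows from $(**)$ and Proposition~\ref{res}, applied to the constant
simplicial object $G$.

For $n\geq0$ let $\mathcal{C}_{n}$ be the category of functors $[n]\to\sG^{\fl}$ and
objectwise quasi-isomorphisms. By \cite[Theorem 3.8]{mg}, the localization in the statement
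is the $\infty$-category associated with the simplicial space
$[n]\mapsto|\mathcal{C}_{n}|$. So it suffices to prove that
\[
\Phi:|\mathcal{C}_{n}|\longrightarrow\Map([n],\GSt^{\fl})
\]
is an equivalence for all $n$. The target is an $\infty$-groupoid. We must therefore show
that the fiber $\mathcal{C}_{\sigma}$ of $\mathcal{C}_{n}$ over each
$\sigma:[n]\to\GSt^{\fl}$ is weakly contractible.

Regard $\sigma$ as a functor on $[n]\times\Delta^{\op{op}}$ that is constant in the second
variable. Recall that $\Phi$ is the colimit in $\GSt$. By $(**)$, $\mathcal{C}_{\sigma}$ is
the full subcategory of $\op{Fun}([n]\times\Delta^{\op{op}},\GSt)_{/\sigma}$ formed by the
diagrams $G$ of flat affine group schemes for which each $|G^{j}_{*}|\to\sigma(j)$ is a
universal $\cO$-equivalence. By Proposition~\ref{res} it contains an object $P$ with
$|P^{j}_{*}|\simeq\sigma(j)$ for all $j$.

Let $I$ be a finite poset and let $i\mapsto G^{i}$ be a functor
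$I\to\mathcal{C}_{\sigma}$. Put
\[
H^{i,j}_{m}:=G^{i,j}_{m}\times_{\sigma(j)}P^{j}_{m}.
\]
The map $P^{j}_{m}\to\sigma(j)$ is an epimorphism, so $H^{i,j}_{m}$ is flat by
Lemma~\ref{adm}. Colimits of presheaves are universal and $\Delta^{\op{op}}$ is sifted, so
\[
|H^{i,j}_{*}|\simeq|G^{i,j}_{*}|\times_{\sigma(j)}|P^{j}_{*}|\simeq|G^{i,j}_{*}|.
\]
Apply Proposition~\ref{res} with $J=I\times[n]$. The resulting $W$ is a functor
$I\to\mathcal{C}_{\sigma}$, and it has natural transformations $G\leftarrow W\to P$. Hence
$|I|\to|\mathcal{C}_{\sigma}|$ is null-homotopic. By subdivision, every map from a sphere
to $|\mathcal{C}_{\sigma}|$ is represented by a functor from a finite poset. So
$|\mathcal{C}_{\sigma}|$ is contractible.
\end{pf}

\begin{rmk}
Without flatness of $G$ the construction still gives a simplicial flat affine group scheme
$W_{*}$ with $|W_{*}|(R)\simeq G(R)$ for all \emph{flat} $R$. Indeed, let $M=\RSpec A$ with
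$A$ cofibrant. A map from $A^{0}$ to a flat algebra factors through a pure, hence flat,
subalgebra of bounded cardinality. The product of representatives of these gives a flat
affine scheme $Y\to M$ through which every flat point of $M$ factors. One uses such $Y$ in
place of covers in Proposition~\ref{res}. We do not know whether a non-flat $G$ over a
noetherian ring can always be represented on all algebras by a simplicial affine group
scheme.
\end{rmk}

\section{Some applications and a counterexample}\label{sec:appl}

\subsection{Schematization over a regular ring}

Let $k$ be noetherian and let $L$ be the free group on a set $S$. The algebra $k^{S}$ is
flat, so we can put $L^{\op{alg}}:=F(\Spec k^{S})$. By Theorem~\ref{key}, for $G\in\GSt$,
\[
\Map_{\op{gp}}(L^{\op{alg}},G)\simeq G(k)^{S}\simeq\Map_{\op{gp}}(L,G(k)).
\]
In particular $L^{\op{alg}}$ is functorial in $L$. Over a field it is the pro-algebraic
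completion.

\begin{cor}
Let $k$ be a regular noetherian ring, for instance $\mathbb{Z}$. Let $X$ be a reduced
simplicial set in $\mathbb{U}$ with Kan loop group $GX$. Then the fpqc classifying stack of
the flat affine group stack $\RSpec\cO(GX^{\op{alg}})$ is initial among all pointed affine
$\infty$-gerbes equipped with a pointed morphism from $X$.
\end{cor}

\begin{pf}
The simplicial group $GX$ is levelwise free. Since $k$ is regular, $GX^{\op{alg}}$ lies in
$\sG^{\fl}$. For any $G\in\GSt$ we have
\[
\Map_{\op{gp}}(\Phi(GX^{\op{alg}}),G)\simeq\op{holim}_{n}\Map_{\op{gp}}(GX_{n},G(k))
\simeq\Map_{*}(X,B(G(k))).
\]
Finally $X$ is connected, and $B(G(k))$ is the component of the base point in the
$k$-points of the fpqc classifying stack of $G$.
\end{pf}

\subsection{The $P$-local model structure}\label{sec:model}

In this subsection $k$ is a field of any characteristic, so all flatness conditions hold.
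We first record the consequence for To\"en's conjecture.

\begin{cor}
Every pointed affine $\infty$-gerbe over $k$ is a pointed schematic homotopy type.
\end{cor}

\begin{pf}
By \cite[3.2.9]{t1} its homotopy sheaves $\pi_{i}$ for $i>1$ are unipotent affine group
schemes. By \cite[Theorem 3.2.4]{t1} it is then enough that $\pi_{1}$ be an affine group
scheme. Write the loop stack as $|G_{*}|$ using Theorem~\ref{main}. Then $\pi_{1}$ is the
fpqc quotient of $G_{0}$ by the closed normal subgroup $d_{1}(\ker d_{0})$, and so it is an
affine group scheme.
\end{pf}

Let $\sG$ be the category of simplicial affine group schemes. By \cite[Theorem 3.2]{kpt} it
is a model category. A morphism is an equivalence (resp.\ a fibration) when the morphism of
simplicial presheaves that it represents is an fpqc local equivalence (resp.\ local
fibration). Equivalences are quasi-isomorphisms, and the $P$-equivalences of \cite{kpt} are
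exactly the quasi-isomorphisms \cite[Corollary 3.17]{kpt}. Below, the words cofibration and
fibration refer to this structure.

Call $G\in\sG$ \emph{local} if the fpqc stack associated with $|G|$ is affine. By (A2) this
stack is then $\Phi(G)$. So a quasi-isomorphism between local objects is an equivalence. A
fiber product of local objects along a fibration is local, since it computes the fiber
product of the associated stacks.

\begin{thm}\label{model}
There is a model structure on $\sG$ with the same cofibrations, whose weak equivalences are
the $P$-equivalences. Its fibrant objects are the local objects.
\end{thm}

\begin{pf}
Call a morphism a $P$-fibration if it has the right lifting property with respect to all
cofibrations that are quasi-isomorphisms. Trivial fibrations are $P$-fibrations.

{\bf Step 1.} \emph{A morphism $A\to X$ with $X$ local factors as a quasi-isomorphism
$A\to A'$, with $A'$ local, followed by a fibration.} Put
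$H_{n}=\Phi(A)\times_{\Phi(X)}X_{n}$. Proposition~\ref{res} factors $A\to H$ as
$A\to A'\to H$, with $|A'|\simeq\Phi(A)\times_{\Phi(X)}|X|$. The associated stack is
$\Phi(A)$, because $X$ is local. So $A'$ is local and $A\to A'$ is a quasi-isomorphism. Now
factor $A'\to X$ as an equivalence followed by a fibration.

{\bf Step 2.} \emph{A fibration $X\to Y$ between local objects is a $P$-fibration.} The
argument is in the spirit of \cite[Appendix A]{bf}. Consider a lifting problem against a
cofibration $A\to B$ that is a quasi-isomorphism. By Step 1, factor $B\to Y$ as
$B\to B'\to Y$. The object $X\times_{Y}B'$ is local, so we can likewise factor
$A\to A'\to X\times_{Y}B'$. The composite $A'\to B'$ is a fibration. It is also a
quasi-isomorphism between local objects, so it is a trivial fibration. Hence $B\to B'$
lifts to $A'$ under $A$. Composing with $A'\to X$ solves the problem.

{\bf Step 3.} \emph{Factorization.} For a morphism $f_{1}:G_{1}\to H_{1}$, two uses of Step
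1 give a fibration $f_{1}^{+}:G_{1}^{+}\to H_{1}^{+}$ between local objects and a morphism
of arrows $f_{1}\to f_{1}^{+}$ made of quasi-isomorphisms. Let $f_{1}$ run through
representatives of the morphisms whose Hopf algebras have countable dimension. Let
$\mathcal{I}$ be the resulting set of morphisms $f_{1}^{+}$.

Let $f:G\to H$ be any morphism. Form the product of the $u\in\mathcal{I}$, indexed by all
morphisms of arrows $f\to u$, and pull it back to $H$. This gives a functorial
factorization $G\to H^{(1)}\to H$ whose second map is a $P$-fibration by Step 2.

Write $h(-)=H^{*}(\cO(-))$. The map $\cO(H)\to\cO(G)$ is a filtered union of maps
$\cO(H_{1})\to\cO(G_{1})$ between cosimplicial Hopf subalgebras of countable dimension. For
each of them, the composite $f\to f_{1}\to f_{1}^{+}$ provides a map
$h(G_{1})\simeq h(G_{1}^{+})\to h(H^{(1)})$. It is compatible with the maps from $h(H_{1})$
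and with the maps to $h(G)$. It follows that $h(H^{(1)})\to h(G)$ is surjective, and that
the kernel of $h(H)\to h(G)$ maps to zero in $h(H^{(1)})$.

Iterate the construction and put $H^{(\infty)}=\lim H^{(i)}$. Then
$h(H^{(\infty)})=\op{colim}h(H^{(i)})\simeq h(G)$, and $H^{(\infty)}\to H$ is a
$P$-fibration. Factor $G\to H^{(\infty)}$ as a cofibration followed by a trivial fibration.
We have now written $f$ as a cofibration that is a quasi-isomorphism, followed by a
$P$-fibration.

{\bf Step 4.} By the retract argument, a $P$-fibration that is a quasi-isomorphism is a
trivial fibration. So the other factorization and lifting axioms are inherited from
\cite{kpt}, and the remaining axioms are clear. Local objects are fibrant by Step 2.
Conversely, by Step 1 every object maps to a local one by a quasi-isomorphism, which we may
take to be a cofibration. A fibrant object is thus a retract of a local object, and so it
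is local.
\end{pf}

\subsection{Failure over a coherent ring}

We show that Theorem~\ref{main} does not extend to all rings. Recall that \S\ref{sec:flat},
and hence the functor $\Phi$, needs no hypothesis on $k$.

\begin{thm}\label{counter}
There are a coherent factorial local domain $k$, of Krull dimension $2$ and weak global
dimension at most $2$, and a flat affine group stack $G$ over $k$, with the following
properties.
\begin{enumerate}
\item $G$ is not equivalent to $\Phi(G_{*})$ for any $G_{*}\in\sG^{\fl}$.
\item No homomorphism from an affine group scheme to $G$ is an fpqc epimorphism. In
particular $G$ is not the group stack associated with any simplicial affine group scheme.
\end{enumerate}
\end{thm}

The ring will be chosen so that flat coalgebras over $k$ are locally finite, while flat
coalgebras over $k/p$ need not be.

\begin{center}\textit{The ring}\end{center}

Let $p$ be an odd prime, and let $x_{0}\in p\mathbb{Z}_{p}$ be transcendental over
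$\mathbb{Q}$. Given $x_{n}\in p\mathbb{Z}_{p}$, choose $c_{n}\in\mathbb{Z}$ with
$x_{n}-pc_{n}\equiv p^{2}\bmod p^{3}$. By Hensel's lemma there is
$x_{n+1}\in p\mathbb{Z}_{p}$ with
\[
x_{n+1}^{2}=x_{n}-pc_{n}.
\]
All the $x_{n}$ are transcendental. So
$k_{n}:=\mathbb{Z}[x_{n}]_{(p,x_{n})}\subset\mathbb{Z}_{p}$ is a regular local ring of
dimension $2$, and $k_{n+1}$ is free of rank $2$ over $k_{n}$. Put $k:=\bigcup k_{n}$. It
is local of dimension $2$. As a flat colimit of the $k_{n}$, it is coherent of weak global
dimension at most $2$.

The nonunits of $k$ lie in $p\mathbb{Z}_{p}$. So a factorization of $a\neq0$ has at most
$v_{p}(a)$ nonunit factors, and factorizations into irreducibles exist. An irreducible
element of $k$ is irreducible, hence prime, in every $k_{n}$ containing it. It is therefore
prime in $k$, and $k$ is factorial.

On the other hand $V:=k/p=\bigcup\mathbb{F}_{p}[x_{n}]_{(x_{n})}$, where now
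$x_{n+1}^{2}=x_{n}$. This is a valuation ring whose maximal ideal satisfies
$\mathfrak{m}=\mathfrak{m}^{2}\neq0$. Consequently
\[
B:=V\oplus\bigoplus_{j\neq0}\mathfrak{m}s^{j}\subset V[s,s^{-1}]
\]
is a flat Hopf $V$-algebra, with comultiplication induced by $\Delta s=s\otimes s$. It is
an instance of the construction $(-)_{!!}$ of almost ring theory \cite{gr}.

\begin{lem}\label{obstr}
If $C$ is a flat $k$-coalgebra, there is no universally injective morphism of
$V$-coalgebras $B\to C/pC$.
\end{lem}

\begin{pf}
We first show that every $c\in C$ lies in a finitely generated subcomodule. Let $K$ be the
fraction field of $k$, and let $U\subset C_{K}$ be a finite dimensional right subcomodule
containing $c$. For $\lambda\in U^{\vee}$ the map
$f_{\lambda}=(\lambda\otimes1)\Delta:U\to C_{K}$ is a comodule map. It satisfies
$\varepsilon f_{\lambda}=\lambda$, where $\varepsilon$ is the counit. Choose
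$\lambda_{1}=\varepsilon|_{U},\lambda_{2},\dots,\lambda_{r}$ spanning $U^{\vee}$, scaled so
that $f_{\lambda_{i}}(c)\in C$. Put $f=(f_{\lambda_{i}})_{i}$ and
\[
Q:=f^{-1}(C^{r})\subset U .
\]
Since $C$ is flat, $Q$ is a comodule. It contains $c$ and spans $U$. It lies in $C$,
because $f_{\lambda_{1}}$ is the inclusion. All the $\lambda_{i}$ take values in $k$ on
$Q$, so $Q$ lies in a finite free lattice $\Lambda\subset U$.

Let $Q'\subset Q$ be finitely generated and span $U$. By coherence $Q'$ is finitely
presented, so $f:Q'\to C^{r}$ factors through a finite free module. It therefore extends to
the bidual of $Q'$, and this bidual lies in $Q$. The bidual is finitely generated, again by
coherence. So $Q$ is a directed union of finitely generated reflexive lattices
$L\subset\Lambda$. As $k$ is factorial, such an $L$ is the intersection of its
localizations at the primes $\mathfrak{p}$ of height one. The nonnegative integer
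$\sum_{\mathfrak{p}}\op{length}(\Lambda_{\mathfrak{p}}/L_{\mathfrak{p}})$ thus decreases
strictly when $L$ increases. Hence $Q$ is one of the $L$, and it is finitely generated.

It follows that the torsion-free $V$-module $\bar C=C/pC$ is a union of finitely generated
subcomodules. Suppose that $B\subset\bar C$ is universally injective, and let $\kappa$ be
the fraction field of $V$. Then $\bar C\cap\kappa s=\mathfrak{m}s$ inside
$\bar C_{\kappa}$. Take a finitely generated subcomodule $D\subset\bar C$ containing a
nonzero element of $\mathfrak{m}s$. Finitely generated torsion-free $V$-modules are free.
So $D\cap\kappa s$ is a free direct summand $V\cdot bs$ of $D$, for some $b\neq0$. Now
$\Delta(bs)=bs\otimes s$ lies in $D\otimes_{V}\bar C$. Applying a linear form on $D$ with
value $1$ at $bs$ gives $s\in\bar C$. This contradicts $1\notin\mathfrak{m}$.
\end{pf}

\begin{center}\textit{The group stack}\end{center}

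\noindent{\bf Proof of Theorem~\ref{counter}:} Let $G$ be the derived Weil restriction of
$\Spec B$, that is
\[
G(R):=\Map_{V}(B,R\Lo_{k}V),
\]
the mapping space of simplicial commutative $V$-algebras. It is a group because $B$ is a
flat Hopf algebra.

We check that $G$ is a flat affine stack. The algebra $B$ is the increasing union of the
subalgebras
\[
B_{n}=V[x_{n}s,x_{n}s^{-1}]\simeq V[u,v]/(uv-x_{n}^{2}).
\]
So $G=\lim Z_{n}$, where $Z_{n}(R)=\Map_{V}(B_{n},R\Lo V)$. Let $\mathcal{A}(R)$ be the
space underlying $R\Lo V$. Then $\mathcal{A}$ is the quotient of $\mathbb{A}^{1}$ by $\Ga$
acting through multiplication by $p$. It is also the fiber of $p:K(\Ga,1)\to K(\Ga,1)$, so
it is affine. Since $uv-x_{n}^{2}$ is a nonzerodivisor in $V[u,v]$, the presheaf $Z_{n}$ is
the fiber over $0$ of $uv-x_{n}^{2}:\mathcal{A}^{2}\to\mathcal{A}$. Thus $Z_{n}$ and $G$
are affine.

Pulling back the $\Ga^{2}$-torsor $\mathbb{A}^{2}\to\mathcal{A}^{2}$ gives
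$Z_{n}\simeq Y_{n}/\Ga^{2}$, with
\[
Y_{n}=\Spec k[u,v,w]/(uv-x_{n}^{2}-pw).
\]
The scheme $Y_{n}$ is flat, so $C^{*}(Z_{n})$ is represented by a complex of flat modules
in degrees $\geq0$. As $k$ has finite weak global dimension, $Z_{n}$ is flat. By (A1) we
have $C^{*}(G)\simeq\op{colim}C^{*}(Z_{n})$, so $G$ is flat too.

For a $V$-algebra $R$, the truncation $R\Lo_{k}V\to R$ defines a homomorphism
$q:G_{V}\to\Spec B$. We claim that for every $V$-module $N$ the map
\begin{equation}\label{eq:inj}
q^{*}:B\otimes_{V}N\longrightarrow H^{0}(G,N)
\end{equation}
is injective. By Lemma~\ref{flat}(3) it is the colimit of the maps
$B_{n}\otimes_{V}N\to H^{0}(Z_{n},N)$. Each of these is injective, since its composite with
restriction to $H^{0}(Y_{n},N)=B_{n}[w]\otimes_{V}N$ is the obvious inclusion.

(1) Suppose $G\simeq\Phi(G_{*})$. The homomorphisms $G_{0}\to G$ and $q$ give a morphism of
Hopf algebras $B\to\cO(G_{0})/p$. We have
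$H^{0}(G,N)=H^{0}(\cO(G_{*})\otimes N)\subset\cO(G_{0})\otimes N$. So this morphism is
universally injective by \eqref{eq:inj}, contrary to Lemma~\ref{obstr}.

(2) Suppose $W\to G$ is such an epimorphism. By Lemma~\ref{flat} there is a cover $Y\to G$
by a flat affine scheme. After a faithfully flat affine base change $Y'\to Y$ it lifts to
$W$. The map $H^{0}(G,N)\to\cO(Y')\otimes N$ is injective for every $N$. So by
\eqref{eq:inj} the composite $B\to\cO(W)/p\to\cO(Y')/p$ is universally injective.

Flat $k$-modules are closed under products, by coherence \cite{ch}, and under kernels,
since the weak global dimension is at most $2$. Pure submodules of bounded cardinality
provide solution sets. By the adjoint functor theorem there is therefore a universal linear
map $\cO(W)\to C$ to a flat module. Since $k$ and the tensor powers of $C$ are flat,
universality makes $C$ a coalgebra and $\cO(W)\to C$ a morphism of coalgebras. The map
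$\cO(W)\to\cO(Y')$ factors through $C$. Hence $B\to C/pC$ is universally injective, again
contrary to Lemma~\ref{obstr}. \hfill$\Box$

\begin{thebibliography}{KPT}

\bibitem[BF]{bf} A.~K. Bousfield, E.~M. Friedlander, \emph{Homotopy theory of
$\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer,
1978, 80--130.

\bibitem[Ch]{ch} S.~U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. 97
(1960), 457--473.

\bibitem[GR]{gr} O. Gabber, L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math.
1800, Springer, 2003.

\bibitem[HS]{hs} P.~H. Hai, J.~P. dos Santos, \emph{On the structure of affine flat group
schemes over discrete valuation rings, II}, arXiv:1802.06377.

\bibitem[KPT]{kpt} L. Katzarkov, T. Pantev, B. To\"en, \emph{Algebraic and topological
aspects of the schematization functor}, Compos. Math. 145 (2009); arXiv:math/0503418, whose
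numbering we follow.

\bibitem[Lu]{lu} J. Lurie, \emph{Derived algebraic geometry VIII: Quasi-coherent sheaves
and Tannaka duality theorems}, preprint, 2011.

\bibitem[MM]{mm} A. Mathew, S. Mondal, \emph{Affine stacks and derived rings}, preprint.

\bibitem[MG]{mg} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom.
Topol. 19 (2019), 3217--3260.

\bibitem[PRY]{pry} D. Petersen, V. Roca i Lucio, S. Yalin, \emph{Point-set models for
homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Pr]{pr} J.~P. Pridham, \emph{Pro-algebraic homotopy types}, Proc. London Math.
Soc. 97 (2008); arXiv:math/0606107.

\bibitem[Qu]{qu} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43,
Springer, 1967.

\bibitem[Sc]{sc} D. Sch\"appi, \emph{The formal theory of Tannaka duality},
arXiv:1112.5213.

\bibitem[Se]{se} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes
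r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES 34 (1968), 37--52.

\bibitem[To1]{t1} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006);
arXiv:math/0012219.

\bibitem[To2]{t2} B. To\"en, \emph{Le probl\`eme de la sch\'ematisation de Grothendieck
revisit\'e}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Art. 14.

\bibitem[To3]{t3} B. To\"en, \emph{Generalized local jacobians and commutative group
stacks}, arXiv:2308.01670.

\end{thebibliography}

\end{document}
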